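# A Gross–Zagier formula over every totally real field and at every prime

Claude

*Autonomous unpublished manuscript*

**Abstract.** We count the isomorphisms, modulo any power of any prime, between abelian varieties with complex multiplication by the maximal orders of two CM extensions of a totally real field. Goren and Lauter did this for strict class number one, at odd unramified primes of superspecial reduction. We impose no condition on the fields, the CM types or the prime. We deduce the length of the intersection of two CM cycles on a Hilbert modular variety, and a sharp bound for the primes at which they meet.

## 1. Introduction

### 1.1. The problem

Let $L$ be a totally real field of degree $g$ and class number $h_L$. Let $K_1,K_2$ be totally imaginary quadratic extensions of $L$, possibly isomorphic. Let $\mathfrak d_i$ be the discriminant of $K_i/L$, and put $w_i=[\mathcal O_{K_i}^\times:\mathcal O_L^\times]$.

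Let $p$ be a prime, $k=\overline{\mathbb F}_p$ and $W=W(k)$, with Frobenius $\sigma$. Let $E$ be a finite extension of $W[1/p]$ containing all conjugates of $K_1$ and $K_2$. Let $R$ be its ring of integers and $\pi$ a uniformizer. Put $e_E=\operatorname{ord}_\pi p$ and $R_m=R/\pi^m$.

Fix CM types $\Phi_i\subset\operatorname{Hom}(K_i,E)$. Let $\mathrm{CM}(\Phi_i)$ be the set of isomorphism classes of abelian schemes of dimension $g$ over $R$ with an $\mathcal O_{K_i}$-action of type $\Phi_i$. It is a torsor under $\mathrm{Cl}(K_i)$ (see §3).

Call an $L$-linear quasi-isogeny $f$ between reductions of such schemes *regular* if $f^{-1}K_2f\ne K_1$. This is automatic unless $K_1\cong K_2$ over $L$. We compute, for all $m\ge1$,
$$
I_m=\sum_{A_1\in \mathrm{CM}(\Phi_1)}\ \sum_{A_2\in \mathrm{CM}(\Phi_2)}
\#\Big(\{\text{regular $\mathcal O_L$-linear isomorphisms }A_{1,R_m}\to A_{2,R_m}\}\big/\mathcal O_L^\times\Big).
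$$
The non-regular isomorphisms are counted in Proposition 6.1.

### 1.2. Previous results

For $L=\mathbb Q$ and $K_1\not\cong K_2$, the sum $\sum_m I_m$ is the valuation of $\prod(j(A_1)-j(A_2))$. Gross–Zagier [GZ] and Dorman [D] computed it for coprime discriminants, and Howard–Yang [HY] refined their result. Lauter–Viray [LV] treated arbitrary quadratic orders, except when $p=2$ ramifies in both fields.

For $g>1$, the best result I know is that of Goren–Lauter [GL, Theorems 6.5 and 8.2]. They assume that:

- $L$ has strict class number one and the CM fields are primitive;
- $\mathfrak d_1$ is prime to $2$;
- $p$ is odd and unramified in $K_1$;
- the reduction is superspecial.

For $m>1$, their passage from embeddings to isomorphisms uses [GL, Theorem 7.1], which is proved for $g=2$. Their count does not separate the CM types of $K_2$. They ask in [GL, §9] for an interpretation as an intersection number.

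**We remove all these hypotheses and obtain the count for each pair of CM types.** The formula is in closed form when $m=1$, and for all $m$ when $p$ is unramified in $L$. Otherwise it involves the first $m$ coefficients of an explicit power series. We treat only maximal orders, and we sum over ideal classes.

The invariant $\alpha$ below and the local–global method are adapted from [HY]. Rank-one Breuil–Kisin modules of CM groups appear in [AGHM, §2] and [Mo]. In [AGHM] they are used to lift special endomorphisms of Lubin–Tate groups, extending work of Gross and of Howard [H]. Section 3 develops this idea for two arbitrary CM types.

### 1.3. Global notation

Put $M=K_1\otimes_LK_2$. A bar denotes conjugation on both factors, and $F\subset M$ is its fixed algebra. Let $\mathfrak D$ be the different of $F/L$.

Write $K_i=L(\sqrt{d_i})$, $D=d_1d_2$ and $\sqrt D=\sqrt{d_1}\otimes\sqrt{d_2}\in F$. The elements of $F$ of trace $1$ over $L$ are
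$$\alpha=\tfrac12\big(1+x/\sqrt D\big),\qquad x\in L.$$
For totally positive $\alpha$, define an ideal and a quaternion algebra by
$$\mathfrak m(\alpha)=N_{F/L}(\alpha)\,\mathfrak d_1\mathfrak d_2,\qquad B_\alpha=(d_1,\;x^2-D)_L .$$
Call $\alpha$ *admissible* if $\operatorname{Tr}_{M/L}(\alpha\,\mathcal O_{K_1}\mathcal O_{K_2})\subset\mathcal O_L$. Let $\mathcal X$ be the finite set of totally positive admissible $\alpha$ of trace $1$ with $B_\alpha\cong B_{p,\infty}\otimes L$. Here $B_{p,\infty}$ is the rational quaternion algebra ramified at $p$ and $\infty$.

Let $T$ be the set of primes of $L$ ramified in both $K_1$ and $K_2$. For a fractional ideal $\mathfrak b$ of $F$, let $\rho(\mathfrak b)$ be the number of integral ideals of $\mathcal O_M$ whose norm to $F$ is the prime-to-$T$ part of $\mathfrak b$.

When a prime $v$ of $L$ is fixed, we write
$$O=\mathcal O_{L,v},\qquad O_i=\mathcal O_{K_i}\otimes_{\mathcal O_L}O=O[\omega_i],\qquad \delta_i=\omega_i-\bar\omega_i,\qquad \theta_v=\alpha\delta_1\delta_2\in F_v .$$
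Put $\mathcal A_v=O_1\otimes_OO_2$. If $v\notin T$, then $\mathcal A_v$ is the maximal order of $M_v$, the extension $M/F$ is unramified above $v$, and $\delta_1\delta_2$ generates $\mathfrak D$ at $v$.

### 1.4. Notation at $p$

Tensor products with $W$ are over $\mathbb Z$ for global objects and over $\mathbb Z_p$ for local ones.

Let $b_i(u)\in(\mathcal O_{K_i}\otimes W)[u]$ be the characteristic polynomial of $\pi$ on the projective $\mathcal O_{K_i}\otimes W$-module $\bigoplus_{\varphi\in\Phi_i}R$. It is computed on each factor of $\mathcal O_{K_i}\otimes W$ separately. Extend $\sigma$ by $\sigma(u)=u^p$, and put
$$
\beta_i=\frac{b_i(u)}{b_i(0)},\qquad
\lambda=\prod_{n\ge0}\sigma^n\!\Big(\frac{\beta_1}{\beta_2}\Big)=\sum_{j\ge0}\lambda_ju^j\ \in (M\otimes W)[[u]].
$$
For $v\mid p$, put
$$
\begin{aligned}
Z_v&=\{z\in M_v\otimes W:\ b_2(0)z=b_1(0)\sigma(z)\},\\
\Lambda_v(m)&=\{z\in Z_v:\ z\lambda_j\in\mathcal A_v\otimes W\text{ for }0\le j<m\}.
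\end{aligned}
$$

The algebra $M\otimes W$ is a product of discretely valued fields, indexed by the ring homomorphisms $\xi:\mathcal O_M\to k$. Let $\operatorname{ord}_\xi$ be their normalized valuations. For a homomorphism $\tau:M\to E$, put
$$\nu(\tau)=\mathbf 1_{\Phi_1}(\tau|_{K_1})-\mathbf 1_{\Phi_2}(\tau|_{K_2}).$$
Define
$$a(\xi)=\sum_{\tau\text{ reducing to }\xi}\nu(\tau),\qquad c_m(\xi)=\max_{0\le j<m}\big(-\operatorname{ord}_\xi\lambda_j\big).$$

Call $\Phi_i$ *supersingular* if, for every prime $w\mid p$ of $K_i$, it contains exactly half of the embeddings inducing $w$. By the Shimura–Taniyama formula, this means that the reduction is supersingular.

Suppose both types are supersingular. Let $\mathfrak q\mid p$ be a prime of $F$ not above $T$. Choose a prime of $M$ above $\mathfrak q$, and let $\Xi$ be the Frobenius orbit of those $\xi$ with this kernel. There is a function $s:\Xi\to\mathbb Z$, unique up to a constant, with $s(\xi)-s(\xi^{1/p})=a(\xi)$ (see §5.1). Put
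$$\ell_{\mathfrak q}=\max s-\min s.$$
Define an ideal $\mathfrak N_m$ of $\mathcal O_F$, supported at these primes $\mathfrak q$, by
$$
\operatorname{ord}_{\mathfrak q}\mathfrak N_m=\max_{\xi\in\Xi}\big(c_m(\xi)-s(\xi)\big)+\max_{\xi\in\Xi}\big(c_m(\bar\xi)+s(\xi)\big).\tag{1}
$$
In particular $\operatorname{ord}_{\mathfrak q}\mathfrak N_1=\ell_{\mathfrak q}$.

### 1.5. Results

**Theorem A.** *If one of the types is not supersingular, then $I_m=0$. Otherwise*
$$
\boxed{\;I_m=h_Lw_1w_2\sum_{\alpha\in\mathcal X}\rho\big(\alpha\mathfrak D\mathfrak N_m^{-1}\big)\prod_{v\in T}n_v(\alpha,m)\;}
$$
*where the factors $n_v\in\{0,1,2\}$ are as follows.*

1. *If $v\nmid p$, then $n_v=2$ when $v\mid\mathfrak m(\alpha)$, and $n_v=1$ otherwise.*
2. *If $v\mid p$, the set $\{z\in Z_v: z\bar z\in\theta_vO^\times\}$ consists of two $O_1^\times O_2^\times$-orbits, and $n_v$ is the number of them contained in $\Lambda_v(m)$.*
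3. *In particular, if $v\mid p$ and $m=1$, then $n_v=2$ when $v\mid\mathfrak m(\alpha)$. When $v\nmid \mathfrak m(\alpha)$, it is $1$ if $e(v/p)$ is even and $0$ if $e(v/p)$ is odd.*

*If $T=\emptyset$, the sum may be taken over all totally positive $\alpha\in F$ of trace $1$.*

**Theorem B.** *Assume both types are supersingular. Let $v\mid p$ satisfy $e(v/p)=1$. We allow $p=2$ and any ramification in $K_i/L$.*

1. *If $v\notin T$ and $\mathfrak q\mid v$, then*
$$\operatorname{ord}_{\mathfrak q}\mathfrak N_m=\begin{cases}\ell_{\mathfrak q}+2\big(\lceil m\,e(\mathfrak q/p)/e_E\rceil-1\big)&\text{if }\ell_{\mathfrak q}>0,\\ 0&\text{if }\ell_{\mathfrak q}=0.\end{cases}$$
2. *If $v\in T$, then $n_v(\alpha,m)=2$ if $\operatorname{ord}_\pi\tau(\theta_v)\ge2m$ for all $\tau$ above $v$ with $\nu(\tau)=-1$. Otherwise $n_v(\alpha,m)=0$.*

**Corollary C.** *If $p$ is unramified in $L$ and $I_1\neq0$, then*
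$$p^g\le4^{-g}N_{L/\mathbb Q}(\mathfrak d_1\mathfrak d_2).$$
*Equality occurs for suitable $K_1,K_2,p$ whenever $\operatorname{disc}L$ is prime to $6$.*

For general $g$, the bound in [GL, Corollary 11.4] is $p^r\le4^{g}N_{L/\mathbb Q}(\mathfrak d_1\mathfrak d_2)$. There $r\le g$ is the number of primes above $p$ of odd local degree, which may be zero.

**Corollary D.** *One has $I_m=0$ for large $m$. Suppose $L$ has strict class number one and $K_1\not\cong K_2$. Then the fibre product of the two CM cycles over the Hilbert modular stack over $R$ has length $2\sum_{m\ge1}I_m$.*

This answers the question in [GL, §9], with the intersection number understood as scheme-theoretic length.

## 2. Linear algebra

Fix a prime $v$ of $L$ and an $O$-algebra $S$. The pairing $\operatorname{Tr}(yy'/\delta_1)$ on $O_1$ is perfect. Hence
$$z\longmapsto[z],\qquad [z](y)=\operatorname{Tr}_{M/K_2}(zy/\delta_1),$$
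identifies $\mathcal A_v\otimes_OS$ with $\operatorname{Hom}_S(O_1\otimes_O S,O_2\otimes_O S)$. It satisfies $[a_1a_2z]=a_2\circ[z]\circ a_1$ for $a_i\in O_i$. We use the same notation rationally, and compute determinants in the bases $(1,\omega_i)$.

**Lemma 2.1.** *For $z\in M_v\otimes_OS$,*
$$\det[z]=-\operatorname{Tr}_{F/L}\big(z\bar z/\delta_1\delta_2\big).$$
*If $\det[z]$ is invertible, then for $a_i\in K_i$,*
$$\operatorname{tr}\big(a_1[z]^{-1}a_2[z]\big)=\operatorname{Tr}_{M/L}(\alpha_za_1a_2),\qquad\text{where }\ \alpha_z=\frac{-z\bar z}{\delta_1\delta_2\det[z]}.$$

*Proof.* Extend scalars so that each $K_i$ splits, with idempotents $e_i^\pm$. Identify $\delta_i$ with its $+$ coordinate, and let $z_{ab}$ be the four coordinates of $z$.

In the idempotent bases, $[z]$ has entries $a\,z_{ab}/\delta_1$. Its determinant in these bases is $-\Delta/\delta_1^2$, where $\Delta=z_{++}z_{--}-z_{+-}z_{-+}$. Passing to the bases $(1,\omega_i)$ multiplies this by $\delta_1/\delta_2$, which gives the first formula.

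Also $\operatorname{tr}(e_1^+[z]^{-1}e_2^+[z])=z_{++}z_{--}/\Delta$. This and its three analogues give the second formula. ∎

In particular, let $\alpha$ have trace $1$ and suppose $z\bar z=c\,\theta_v$ for an invertible scalar $c$. Then
$$\det[z]=-c,\qquad\alpha_z=\alpha.\tag2$$

We also record the identity
$$\theta_v=\operatorname{Tr}_{M/L}(\alpha\omega_1\omega_2)-(\omega_1\bar\omega_2+\bar\omega_1\omega_2).\tag3$$
It holds because the trace equals $\alpha(\omega_1\omega_2+\bar\omega_1\bar\omega_2)+(1-\alpha)(\omega_1\bar\omega_2+\bar\omega_1\omega_2)$. Since $N_{F/L}\theta_v$ generates $\mathfrak m(\alpha)$ at $v$, this ideal is integral for admissible $\alpha$.

**Lemma 2.2.** *We have $\{t\in M^\times:t\bar t\in L^\times\}=K_1^\times K_2^\times$, and likewise over $L_v$.*

*Proof.* One inclusion is clear. Let $\iota_i$ be conjugation on the factor $K_i$ alone. If $t\bar t\in L^\times$, then $t\cdot\iota_1\iota_2t=\iota_1t\cdot\iota_2t$. So $t/\iota_1t$ is fixed by $\iota_2$, and is an element of $K_1$ of norm one. By Hilbert 90 it equals $t_1/\bar t_1$ with $t_1\in K_1^\times$. Then $t/t_1$ is fixed by $\iota_1$, so it lies in $K_2^\times$. ∎

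## 3. Lifting homomorphisms

Let $\mathcal E(u)\in W[u]$ be the minimal polynomial of $\pi$, and put $\mathfrak S=W[[u]]$. A *Breuil window* is a finite free $\mathfrak S$-module $Q$ with a linear map $\phi:Q\to\sigma^*Q$ whose cokernel is killed by $\mathcal E$.

**Theorem (Lau).** *There is a covariant equivalence $G\mapsto(Q,\phi)$ from $p$-divisible groups over $R$ to Breuil windows, with $\operatorname{coker}\phi\cong\operatorname{Lie}G$ functorially. For every $m\ge1$, homomorphisms $G_{R_m}\to G'_{R_m}$ correspond bijectively to $\mathfrak S$-linear maps $Q/u^m\to Q'/u^m$ commuting with $\phi$. These bijections respect composition and reduction.*

For odd $p$, this is [La1, Theorems 1.1 and 7.3] together with Zink's classification by Dieudonné displays. For all $p$, see [La2, Theorem A, and Theorem 6.6 with its proof].

We use two elementary facts. First,
$$b_i\bar b_i=\mathcal E.\tag4$$
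Indeed, $\bar b_i$ is the polynomial attached to $\bar\Phi_i$, and $\mathcal E$ is the characteristic polynomial of $\pi$ on $K_i\otimes_{\mathbb Q}E$ over $K_i\otimes W$.

Second, every unit $c$ of $(\mathcal O_{K_i}\otimes W)[[u]]$ has the form $y/\sigma(y)$ with $y$ a unit. For constant $c$ this is Lang's theorem, as $k$ is algebraically closed. If $c(0)=1$, take $y=\prod_{n\ge0}\sigma^n(c)$.

**Lemma 3.1.** *Let $G$ be a $p$-divisible group over $R$ with an $\mathcal O_{K_i}$-action of type $\Phi_i$, whose Tate module has rank one over $\mathcal O_{K_i}\otimes\mathbb Z_p$. Then its window is free of rank one over $(\mathcal O_{K_i}\otimes W)[[u]]$, with a basis $\mathbf e$ such that $\phi(\mathbf e)=b_i\cdot\sigma^*\mathbf e$.*

*Proof.* This ring is a product of regular local rings finite over $\mathfrak S$. By the Auslander–Buchsbaum formula, $Q$ is projective over it. Since $\phi$ is generically bijective, the rank is constant on each $\sigma$-orbit of factors. The hypothesis on the Tate module then makes every rank one.

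In any basis, $\phi$ is multiplication by some $b$, and the quotient by $b$ is $\operatorname{Lie}G$. By Weierstrass preparation, $b$ is a unit times the characteristic polynomial of $u$ on $\operatorname{Lie}G$. This polynomial is $b_i$. Changing the basis by $y$ multiplies $b$ by $y/\sigma(y)$, so the unit can be removed. ∎

This also justifies the description of $\mathrm{CM}(\Phi_i)$ in §1.1. By CM theory, an abelian scheme $A'$ of the required type exists over a finite extension $R'$ of $R$. By (4), $b_i$ defines a window, hence a group $G$ of type $\Phi_i$ over $R$. The lemma over $R'$ gives $G_{R'}\cong A'[p^\infty]$. By Serre–Tate, $G$ defines a formal lift of $A'_k$ to $R$. The norm of an ample bundle on $A'$ algebraizes it.

Finally, good reduction implies that $\operatorname{Gal}(\bar E/E)$ acts trivially on the prime-to-$p$ Tate modules. So all geometric homomorphisms between these abelian schemes are defined over $R$, and the usual classification by ideal classes applies.

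Fix $A_i\in\mathrm{CM}(\Phi_i)$ and bases as in Lemma 3.1. For $v\mid p$, §2 assigns a coordinate $z\in\mathcal A_v\otimes W$ to each $O$-linear homomorphism $A_{1,k}[v^\infty]\to A_{2,k}[v^\infty]$.

**Proposition 3.2.** *Reduction to $k$ identifies the $O$-linear homomorphisms $A_1[v^\infty]\to A_2[v^\infty]$ over $R_m$ with $\Lambda_v(m)$. The isomorphisms are the elements for which $\det[z]$ is a unit.*

*Proof.* By Lau's theorem, these homomorphisms are the elements $z(u)\in(\mathcal A_v\otimes W)[u]/u^m$ satisfying
$$b_2\,z(u)=b_1\,\sigma(z(u)).\tag5$$
Invert $p$ and write $z(u)=\lambda\,y(u)$. Since $\beta_2\lambda=\beta_1\sigma(\lambda)$, equation (5) becomes $b_2(0)y=b_1(0)\sigma(y)$.

As $\sigma(u)=u^p$, the series $y$ can have no lowest nonconstant term. So $y$ is a constant $z\in Z_v$. The series $z\lambda$ has coefficients in $\mathcal A_v\otimes W$ modulo $u^m$ exactly when $z\in\Lambda_v(m)$. Invertibility can be tested modulo $u$. ∎

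The next result eliminates the infinite product when $v$ is unramified over $p$. We extend each $\tau:M\to E$ linearly over $W$.

**Proposition 3.3.** *Suppose $e(v/p)=1$, and let $z\in\Lambda_v(1)$. Then $z\in\Lambda_v(m)$ if and only if*
$$\operatorname{ord}_\pi\tau(\sigma z)\ge m\quad\text{for all $\tau$ above $v$ with }\nu(\tau)=-1.$$

*Proof.* Each condition for $m$ implies the same condition for $m-1$. By induction we may therefore assume $z\in\Lambda_v(m-1)$ when $m\geq 2$. Then the polynomial
$$y=\sum_{pj<m}\sigma(z\lambda_j)\,u^{pj}$$
has coefficients in $\mathcal A_v\otimes W$. Since $b_2z\lambda\equiv b_1y\pmod{u^m}$,
$$z\in\Lambda_v(m)\iff b_1y\in(b_2,u^m)\ \text{ in }(\mathcal A_v\otimes W)[[u]].\tag6$$

Because $e(v/p)=1$, each factor of $O_i\otimes W$ carries at most one element of $\Phi_i$. Hence
$$(O_i\otimes W)[[u]]/(b_i)=\prod_{\varphi\in\Phi_i,\ \varphi\text{ above }v}R,\qquad u\mapsto\pi .$$
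It follows that $(\mathcal A_v\otimes W)[[u]]/(b_2)$ is the product of the rings $O_1\otimes_{O,\varphi_2}R$, for $\varphi_2\in\Phi_2$ above $v$.

Fix $\varphi_2$, and let $\varphi_1\in\Phi_1$ agree with it on $L$. In $O_1\otimes_OR$, the element $b_1$ generates the kernel of $\varphi_1:O_1\otimes_OR\to R$. This kernel is the $R$-direct summand $R\cdot(\omega_1-\varphi_1(\omega_1))$, on which $O_1$ acts through $\bar\varphi_1$.

The maps $\tau=\bar\varphi_1\otimes\varphi_2$ are exactly those above $v$ with $\nu(\tau)=-1$. So the right side of (6) says that $\operatorname{ord}_\pi\tau(y)(\pi)\ge m$ for all these $\tau$.

It remains to compute this valuation. Consider the series $1+\sum_{j\geq1}\gamma_ju^j$ over $M\otimes W$ with $\operatorname{ord}_\pi\tau(\gamma_j)\ge-j$ for all $\tau$ and $j$. They form a $u$-adically closed group, stable under $\sigma$. This group contains $\beta_i$, because $b_i$ divides $\mathcal E$, whose roots all have valuation $1$. So it contains $\lambda$.

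Since $\sigma$ permutes the factors of $M\otimes W$ isometrically, we obtain $\operatorname{ord}_\pi\big(\tau(\sigma\lambda_j)\pi^{pj}\big)\ge(p-1)j>0$ for $j\geq 1$. Thus $\tau(y)(\pi)$ is $\tau(\sigma z)$ times a unit. ∎

## 4. Reduction to local counts

Let $V=\operatorname{Hom}_{\mathcal O_L}(A_{1,k},A_{2,k})\otimes\mathbb Q$. It is an $M$-module by $(a_1\otimes a_2)f=a_2fa_1$.

Suppose $V$ contains a regular quasi-isogeny $f$. Descend everything to a finite field $\mathbb F_q$. The Frobenius of $A_{i,k}$ commutes with $K_i$, so it lies in $K_i$. Hence the Frobenius of $A_{1,k}$ lies in $K_1\cap f^{-1}K_2f=L$. Its square is then $q$, and both reductions are supersingular. This proves the first assertion of Theorem A.

Assume for the rest of §§4–5 that both types are supersingular. Both reductions are isogenous to the $g$-th power of a supersingular elliptic curve. By Skolem–Noether,
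$$B:=\operatorname{End}^0_L(A_{1,k})\cong B_{p,\infty}\otimes L,$$
and $V$ is a right $B$-module of rank one.

For nonzero $f\in V$, put $\mathbf i=\sqrt{d_1}$, $\mathbf j=f^{-1}\sqrt{d_2}f$ and $2x=\operatorname{Trd}(\mathbf{ij})$. Define $\alpha(f)=\frac12(1+x/\sqrt D)$. Checking on bases gives
$$\operatorname{Trd}(a_1f^{-1}a_2f)=\operatorname{Tr}_{M/L}(\alpha(f)a_1a_2)\qquad(a_i\in K_i).\tag7$$

The element $\mathbf j-x\mathbf i/d_1$ has trace zero, anticommutes with $\mathbf i$, and has square $(D-x^2)/d_1$. It is nonzero exactly when $f$ is regular. In that case:

- $\alpha(f)$ is totally positive, because $B$ is totally definite;
- $B\cong B_{\alpha(f)}$;
- $B=K_1+\mathbf jK_1$, so $V=Mf$ is free of rank one over $M$.

Conversely, let $\alpha$ be totally positive of trace $1$, with $B_\alpha\cong B$. By Skolem–Noether we may choose this isomorphism to respect $K_1$. Then $B$ contains a trace-zero $\mathbf j$ with $\mathbf j^2=d_2$ and $\operatorname{Trd}(\mathbf{ij})=2x$. Applying Skolem–Noether again gives a regular $f$ with $\alpha(f)=\alpha$.

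Regular elements of $V$ always exist, because $K_1$ is not stable under conjugation by all of $B^\times$.

**Local coordinates.** For $v\nmid p$, choose $O_i$-bases of the $v$-adic Tate modules, and put $Z_v=M_v$ and $\Lambda_v(m)=\mathcal A_v$. For every $v$ we now have an $M_v$-linear map
$$V\otimes_LL_v\to Z_v,\qquad f\mapsto z_f.$$

For all $z\in Z_v$ we have $z\bar z\in F_v$. When $v\mid p$, this is because (4) makes $z\bar z$ invariant under $\sigma$. For regular $f$, Lemma 2.1 and (7) give
$$z_f\bar z_f=-\det[z_f]\cdot\theta_v\in\theta_vL_v^\times,\qquad\text{with }\alpha=\alpha(f).\tag8$$
In particular $z_f$ is invertible. So $Z_v=M_vz_f$, and $V\otimes_LL_v\cong Z_v$.

By (8) and Lemma 2.2, the regular $f$ with a given invariant $\alpha$ form one orbit under the action $f\mapsto t_2^{-1}ft_1$ of $K_1^\times\times K_2^\times$. The stabilizer is the diagonal $L^\times$. Similarly,
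$$\{z\in Z_v:z\bar z\in\theta_vL_v^\times\}=K_{1,v}^\times K_{2,v}^\times\,z_f.\tag9$$

For every prime $v$, define
$$n_v(\alpha,m)=\#\Big(\{z\in\Lambda_v(m):z\bar z\in\theta_vO^\times\}\big/O_1^\times O_2^\times\Big).$$

**Proposition 4.1.** $\displaystyle I_m=h_Lw_1w_2\sum_{\alpha\in\mathcal X}\prod_vn_v(\alpha,m)$.

*Proof.* Consider triples $(\mathfrak a_1,\mathfrak a_2,f)$, where $\mathfrak a_i$ is a fractional ideal of $K_i$, and $f\in V$ is regular and induces an isomorphism $\mathfrak a_1\otimes A_1\to\mathfrak a_2\otimes A_2$ over $R_m$. The group $K_1^\times\times K_2^\times$ acts on these triples by
$$(\mathfrak a_1,\mathfrak a_2,f)\mapsto(t_1^{-1}\mathfrak a_1,\ t_2^{-1}\mathfrak a_2,\ t_2^{-1}ft_1).$$

For a fixed pair of ideals, $(\mathcal O_{K_1}^\times\times\mathcal O_{K_2}^\times)/\mathcal O_L^\times$ acts freely on the regular isomorphisms. Its subgroup $(\mathcal O_L^\times\times\mathcal O_L^\times)/\mathcal O_L^\times$ has index $w_1w_2$. Therefore $I_m$ is $w_1w_2$ times the number of orbits of triples.

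For any triple, $\mathcal O_{K_1}$ and $f^{-1}\mathcal O_{K_2}f$ lie in a common order. So $\alpha(f)\in\mathcal X$ by (7).

Fix $\alpha\in\mathcal X$ and one $f$ with this invariant. The orbits with invariant $\alpha$ correspond to the pairs $(\mathfrak a_1,\mathfrak a_2)$ completing $f$ to a triple, modulo $L^\times$.

Let $t_i$ generate $\mathfrak a_i$ at $v$. By the Serre–Tate theorem and Proposition 3.2, the condition on the pair is that, for all $v$, the element $z=t_1t_2^{-1}z_f$ lies in $\Lambda_v(m)$ and has unit determinant. By (2), the determinant condition is $z\bar z\in\theta_vO^\times$.

By (9), the number of local pairs modulo $L_v^\times$ is therefore $n_v(\alpha,m)$. For almost all $v$ the trivial pair is a solution, and §5.1 shows that it is the only one. Thus there are $\prod_vn_v$ global pairs modulo the free action of the fractional ideals of $L$. Modulo $L^\times$ there are $h_L\prod_vn_v$ of them. ∎

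## 5. The local factors

### 5.1. Primes outside $T$

Here $\mathcal A_v$ is the maximal order, so $\Lambda_v(m)=\mathcal A_vz_0$ for some $z_0$. Writing $z=tz_0$, we must count the $t\in\mathcal A_v$ with
$$t\bar t\in(\theta_v/z_0\bar z_0)\,O^\times,$$
modulo $O_1^\times O_2^\times$. We claim that $t\mapsto t\mathcal A_v$ maps these classes bijectively onto the integral ideals of norm $(\theta_v/z_0\bar z_0)$.

It is surjective because $M_v/F_v$ is unramified, so every unit of $F_v$ is the norm of a unit.

For injectivity, suppose $t$ and $t'$ generate the same ideal. By Lemma 2.2, the unit $t'/t$ equals $t_1t_2$ with $t_i\in K_{i,v}^\times$. One of the fields, say $K_1$, is unramified at $v$. Every pair of primes of $K_1$ and $K_2$ above $v$ lies under a prime of $M$. Hence $t_1$ has the same valuation at all primes above $v$, and so $t_1\in L_v^\times O_1^\times$. It follows that $t_1t_2\in O_1^\times O_2^\times$, proving the claim.

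To identify $n_v$ with the $v$-factor of $\rho(\alpha\mathfrak D\mathfrak N_m^{-1})$, it remains to show that $z_0\bar z_0$ generates $\mathfrak N_m$ at $v$. For $v\nmid p$, take $z_0=1$.

Let $v\mid p$. The $\xi$-component of $b_i$ is the product, over the $\tau$ reducing to $\xi$ with $\tau|_{K_i}\in\Phi_i$, of the minimal polynomials of $\pi$ relative to $\tau$. These polynomials are Eisenstein. Therefore
$$\operatorname{ord}_\xi\big(b_1(0)/b_2(0)\big)=a(\xi).$$
The equation defining $Z_v$ gives $\operatorname{ord}_\xi z_0-\operatorname{ord}_{\xi^{1/p}}z_0=a(\xi)$. This proves that the function $s$ exists.

Put $n=\operatorname{ord}_{\mathfrak q}(z_0\bar z_0)$. For some constant $C$ and all $\xi\in\Xi$,
$$\operatorname{ord}_\xi z_0=s(\xi)+C,\qquad\operatorname{ord}_{\bar\xi}z_0=n-s(\xi)-C.$$
An element $z\in Z_v$ lies in $\Lambda_v(m)$ exactly when $\operatorname{ord}_\xi z\ge c_m(\xi)$ for all $\xi$ above $v$. Since $z_0$ is a generator, equality holds somewhere on each Frobenius orbit. Applying this to $\Xi$ and $\bar\Xi$ gives
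$$C=\max_{\xi\in\Xi}\big(c_m(\xi)-s(\xi)\big),\qquad n-C=\max_{\xi\in\Xi}\big(c_m(\bar\xi)+s(\xi)\big).$$
So $n$ is given by (1).

**Proof of Theorem B(1).** Each $\xi$ above $\mathfrak q$ is the reduction of $e(\mathfrak q/p)\in\{1,2\}$ maps $\tau$. If there are two, they agree on one $K_i$ and are conjugate on the other, so exactly one has $\nu\ne0$. Thus $a(\xi)\in\{0,\pm1\}$, and $a(\xi)=-1$ exactly when $\xi$ is the reduction of a $\tau$ with $\nu(\tau)=-1$.

For such $\tau$ and $z\in Z_v$,
$$\operatorname{ord}_\pi\tau(\sigma z)=\frac{e_E}{e(\mathfrak q/p)}\,(\operatorname{ord}_\xi z+1).$$
So the condition in Proposition 3.3 reads
$$\operatorname{ord}_\xi z\ge r:=\lceil m\,e(\mathfrak q/p)/e_E\rceil-1\qquad\text{whenever }a(\xi)=-1.$$

If $\ell_{\mathfrak q}=0$, this imposes nothing above $\mathfrak q$. If $\ell_{\mathfrak q}>0$, the minimum of $\operatorname{ord}_\xi z$ on each orbit above $\mathfrak q$ is attained at a point where $a(\xi)=-1$. In that case $\Lambda_v(m)=\mathfrak q^r\Lambda_v(1)$ above $\mathfrak q$, and $\operatorname{ord}_{\mathfrak q}\mathfrak N_m=\ell_{\mathfrak q}+2r$. ∎

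### 5.2. Primes in $T$

Let $\alpha\in\mathcal X$, and choose $\omega_i$ to be uniformizers. Norms from $K_{1,v}$ take every valuation. So by (9), the set $\{z\in Z_v:z\bar z\in\theta_vO^\times\}$ is nonempty. It consists of exactly two $O_1^\times O_2^\times$-orbits, interchanged by $\omega_1/\omega_2$. This gives Theorem A(2).

**Lemma 5.1.** *Let $S$ be $O$ or, if $v\mid p$, a factor of $O\otimes W$. Let $z\in M_v\otimes_OS$ satisfy $z\bar z\in\theta_vS^\times$. If $v\mid\mathfrak m(\alpha)$, both $z$ and $z\omega_1/\omega_2$ lie in $\mathcal A_v\otimes_OS$. Otherwise exactly one does.*

*Proof.* On $K_{1,v}\otimes_OS$, consider the operators and lattices
$$\Pi_1=\omega_1,\qquad\Pi_2=[z]^{-1}\omega_2[z],\qquad X_1=O_1\otimes_O S,\qquad X_2=[z]^{-1}(O_2\otimes_O S).$$
By (2), $X_1$ and $X_2$ have the same volume. The $\Pi_i$-stable lattices are the $\Pi_i^nX_i$, and $\Pi_i^2X_i=vX_i$. Moreover, $z(\omega_1/\omega_2)^n$ lies in $\mathcal A_v\otimes_O S$ exactly when $\Pi_1^nX_1=\Pi_2^nX_2$.

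By Lemma 2.1 and admissibility,
$$c:=\operatorname{tr}(\Pi_1\Pi_2)=\operatorname{Tr}_{M/L}(\alpha\omega_1\omega_2)\in O.$$
By Cayley–Hamilton, $S+S\Pi_1+S\Pi_2+S\Pi_1\Pi_2$ is then a ring. It therefore stabilizes a lattice $X$. Comparing volumes and rescaling, we get $X=\Pi_1^nX_1=\Pi_2^nX_2$ with $n\in\{0,1\}$.

So at least one of the two elements lies in $\mathcal A_v\otimes_O S$. Both do exactly when $\Pi_1X=\Pi_2X$.

On $X/vX$, the operators $\Pi_i$ are nonzero and nilpotent. Two such operators on a plane have the same image exactly when their product has trace zero. Hence $\Pi_1X=\Pi_2X$ exactly when $v\mid c$. Finally, (3) gives $N_{F/L}\theta_v\equiv c^2\pmod v$. ∎

The lemma gives Theorem A(1), and also A(3) when $v\mid\mathfrak m(\alpha)$.

Now suppose $v\mid p$ and $v\nmid\mathfrak m(\alpha)$, and put $e=e(v/p)$. Number the factors of $O\otimes W$ cyclically according to $\sigma$. Fix $z$ in one of the two orbits. Let $\varepsilon_j\in\mathbb Z/2$ be the unique class such that $z(\omega_1/\omega_2)^{\varepsilon_j}$ lies in $\mathcal A_v\otimes W$ on the $j$-th factor.

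The type $\Phi_i$ has $e$ elements over each factor, so $b_i(0)\in\omega_i^e(O_i\otimes W)^\times$. The equation defining $Z_v$ therefore gives $\varepsilon_{j+1}=\varepsilon_j+e$. If $e$ is even, exactly one orbit lies in $\Lambda_v(1)$. If $e$ is odd, neither does. This proves A(3).

**Proof of Theorem B(2).** Let $S$ be a factor of $O\otimes W$. The algebra $M_v\otimes_OS$ is a tensor product of two quadratic field extensions. It is either a field or a product of two fields indexed by the isomorphisms between those extensions. These isomorphisms commute with conjugation. So in either case the bar preserves each field factor and its valuation.

For $z$ in either orbit, we have $\sigma(z)\overline{\sigma(z)}=z\bar z\in\theta_vO^\times$. Hence
$$\operatorname{ord}_\pi\tau(\sigma z)=\tfrac12\operatorname{ord}_\pi\tau(\theta_v).$$
By Proposition 3.3, the stated inequalities are necessary for $n_v\neq0$. If they hold, then $v\mid\mathfrak m(\alpha)$, so both orbits lie in $\Lambda_v(1)$. By Proposition 3.3 again, both lie in $\Lambda_v(m)$. ∎

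### 5.3. End of the proof of Theorem A

The formula follows from Proposition 4.1 and §§5.1–5.2.

For the last assertion, let $T=\emptyset$, and let $\alpha$ be totally positive of trace $1$ with $\rho(\alpha\mathfrak D\mathfrak N_m^{-1})\ne0$. The count in §5.1 did not use $\alpha\in\mathcal X$. So for every $v$ there is $z\in\Lambda_v(m)\subset V\otimes_LL_v$ with $z\bar z\in\theta_vO^\times$.

By (2) and Lemma 2.1, $\alpha$ is admissible at $v$. Also, $\sqrt{d_1}$ and $[z]^{-1}\sqrt{d_2}[z]$ generate a copy of $B_\alpha\otimes L_v$ in $B\otimes L_v$. Both algebras are totally definite, so $B_\alpha\cong B$ and $\alpha\in\mathcal X$. ∎

## 6. Consequences

**Proof of Corollary C.** Let $\alpha$ contribute to $I_1$, and let $v\mid p$. There is a $\tau$ above $v$ with $\nu(\tau)=-1$.

If $v\notin T$, the proof of B(1) shows that some $\mathfrak q\mid v$ has $\ell_{\mathfrak q}>0$. This prime divides $\alpha\mathfrak D$, so $v\mid\mathfrak m(\alpha)$. If $v\in T$, the same conclusion follows from A(3).

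As $p$ is unramified in $L$, we get $p\mid\mathfrak m(\alpha)$. At every real place of $L$ we have $0<N_{F/L}\alpha=\alpha(1-\alpha)\le\frac14$. Taking norms gives the bound.

For equality, take $K_1=L(\sqrt{-3})$, $K_2=L(\sqrt{-1})$ and $p=3$. The elliptic curves with $j=0$ and $j=1728$ become isomorphic in characteristic $3$. So do their tensor products with $\mathcal O_L$, and $N_{L/\mathbb Q}(\mathfrak d_1\mathfrak d_2)=12^g$. ∎

**Proof of Corollary D.** A regular isomorphism that lifts to every $R_m$ lifts to $R$, by Grothendieck's existence theorem. Then $B$ would act $L$-linearly on $\operatorname{Lie}A_1\otimes_R E$. This is impossible, because that module has rank one over $L\otimes E$. Since $I_1$ is finite, $I_m=0$ for large $m$.

Suppose $L$ has strict class number one. Each $A_i$ has a principal $\mathcal O_L$-linear polarization, unique up to isomorphism [GL, §2.3], and so defines an $R$-point of the stack. The fibre product of two such points is their polarized Isom scheme. It is finite and unramified over $R$, hence a disjoint union of closed subschemes of $\operatorname{Spec}R$. Its length is thus the sum over $m$ of its numbers of $R_m$-points.

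The Rosati involution on $B$ fixes only $L$. So an $\mathcal O_L$-linear isomorphism respects the polarizations up to a totally positive unit, and such a unit is a square. Each $\mathcal O_L^\times$-orbit therefore contains exactly two polarized isomorphisms. ∎

We next count the non-regular isomorphisms. After identifying $K_1$ with $K_2$, they are linear or conjugate-linear. The second case reduces to the first on replacing $\Phi_2$ by $\bar\Phi_2$.

**Proposition 6.1.** *Let $K_1=K_2=K$, with arbitrary CM types. Count the $\mathcal O_K$-linear isomorphisms over $R_m$ as in the definition of $I_m$. Their number is $w_1\,\#\mathrm{Cl}(K)$ if $b_1/b_2$ is a unit of $(\mathcal O_K\otimes W)[u]/u^m$, and $0$ otherwise.*

*Proof.* An $\mathcal O_K$-linear isomorphism of the $p$-divisible groups over $R_m$ is a unit $y$ of this ring with $y/\sigma(y)=b_1/b_2$. By §3, one exists exactly under the stated condition.

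Assume the condition holds. Over a finite field of definition, the two Frobenius elements of $K$ have the same valuations above $p$, since the slopes agree prime by prime. They also have the same absolute values at all other places. So their ratio is a root of unity, and they become equal over a larger finite field.

By Tate's theorem, the $K$-linear elements of $V$ form a line $Kf$. For every $v$, the space $K_vf$ contains a local isomorphism over $R_m$, unique up to units. So for each $A_1$ exactly one class $A_2$ occurs, and the isomorphisms form an $\mathcal O_K^\times$-torsor. ∎

The same calculation extends [GL, Theorem 7.1] from superspecial surfaces to all supersingular reductions in all dimensions.

**Corollary 6.2.** *Let $p$ be unramified in $K$, and let $A/W$ have CM by $\mathcal O_K$ of supersingular type $\Phi$. Then*
$$\operatorname{End}_{\mathcal O_L}(A_{W/p^m})=\mathcal O_K+p^{m-1}\operatorname{End}_{\mathcal O_L}(A_k).$$
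*This order has reduced discriminant $\prod_{v\mid p}v^{\ell_v+2(m-1)}$. Here $\ell_v$ is the maximum minus the minimum of the partial sums of $\big(2\cdot\mathbf 1_\Phi(\sigma^n\varphi)-1\big)_{n\geq0}$, for any embedding $\varphi$ above $v$.*

*Proof.* Take $A_1=A_2=A$, so that $M=K\times K$. On the factor giving $K$-linear maps, $\nu=0$. On the other factor, $\nu=2\cdot\mathbf 1_\Phi-1$.

By §5.1, for $v\mid p$ we have $\Lambda_v(m)=O_1\oplus p^{m-1}O_1y$, where $y$ is conjugate-linear. By Lemma 2.1, $\operatorname{Nrd}y$ has valuation $\ell_v$. This gives both assertions at $v$. At $v\nmid p$ the order is $M_2(O)$. ∎

## 7. Examples

**A classical check.** Take $K_1=\mathbb Q(i)$, $K_2=\mathbb Q(\sqrt{-2})$, $p=2$ and $e_E=4$. With $D=32$, the set $\mathcal X$ is given by $x=0,\pm4$. The elements $\theta_2=(x+\sqrt{32})/2$ have $\pi$-valuations $6,4,4$. Theorem B(2) gives $\sum_mI_m=2\cdot2\cdot(3+2+2)=7e_E$. This agrees with $8000-1728=2^7\cdot7^2$.

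**The example of [GL, §12].** Take
$$L=\mathbb Q(\sqrt5),\qquad K_1=\mathbb Q(\zeta_5),\qquad K_2=L\Big(\sqrt{-85+34\sqrt5}\Big).$$
The formula in [GL] accounts for $p=19$, but does not apply to $p=2,3,5$.

Here $F=L(\sqrt{17})$, $T=\{(\sqrt5)\}$ and $h_Lw_1w_2=5$. We may take $D=85$. Admissibility means $x\in1+2\mathcal O_L$, and $\mathfrak m(\alpha)=((85-x^2)/4)$. Up to sign and conjugation of $x$, the totally positive admissible $\alpha$ are as follows, where $\mathfrak p_n$ denotes a prime of norm $n$.

| $x$ | $1$ | $3$ | $5$ | $7$ | $9$ | $\sqrt5$ | $3\sqrt5$ |
|---|---|---|---|---|---|---|---|
| $\mathfrak m$ | $21$ | $19$ | $15$ | $9$ | $1$ | $20$ | $10$ |

| $x$ | $2+\sqrt5$ | $4+\sqrt5$ | $6+\sqrt5$ | $1+2\sqrt5$ | $3+2\sqrt5$ | $2+3\sqrt5$ |
|---|---|---|---|---|---|---|
| $\mathfrak m$ | $2\mathfrak p_{89}$ | $2\mathfrak p_{59}$ | $2\mathfrak p_{19}$ | $\mathfrak p_{251}$ | $\mathfrak p_{151}$ | $6$ |

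Away from $\sqrt5$, the algebra $B_\alpha$ ramifies at the primes of norm $\equiv-1\pmod5$ that divide $\mathfrak m$ to an odd power. So for $p$ split in $L$, the set $\mathcal X$ is empty unless $p=19$, where $x=\pm3$. For nonsplit $p$, it is given by
$$x=\pm9,\quad\pm7,\quad\pm\sqrt5,\quad\pm1\pm2\sqrt5,\quad\pm3\pm2\sqrt5 .$$
A contributing prime $p\ne5$ must divide $\mathfrak m$. Only $p=2,3,5,19$ remain. For $p\neq5$, take $R=W$.

- **$p=19$.** The ideal $\mathfrak N_1$ has one prime factor over each $v\mid19$. Each of the four possible products occurs for four pairs of types, and two of them match $x=\pm3$. So $I_1=5$ for eight of the sixteen pairs, and $I_1=0$ for the rest.

- **$p=2,3$.** Here $p\mathcal O_F=\mathfrak q\mathfrak q'$. Along a Frobenius orbit, each $\mathbf 1_{\Phi_i}$ is a cyclic shift of $(1,1,0,0)$. For eight pairs, $\mathfrak N_1=\mathfrak q\mathfrak q'$ and $I_1=0$. For the other eight, $\mathfrak N_1$ is $\mathfrak q^2$ or $\mathfrak q'^2$. Then $I_1=5$ for $p=3$, from one of $x=\pm7$, and $I_1=10$ for $p=2$, from one of $x=\pm\sqrt5$.

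In these three cases, Theorem B(1) gives $I_2=0$.

For $p=5$, take $\pi^4=-5$. Theorem A(3) gives, for every pair of types,
$$I_1=5\,(2+2+4+8+8)=120.$$
To compute $I_2$, write $\beta_i=1-\gamma_iu+\cdots$. Then $\bar\gamma_i=-\gamma_i$, $\gamma_i^4=4/5$ and $\lambda_1=\gamma_2-\gamma_1$. Under any $\tau$ we have $\gamma_2=r\gamma_1$ with $r^4=1$. For an isomorphism $z$ with invariant $\alpha$, Lemma 2.1 gives
$$\det[z\lambda_1]=-\det[z]\cdot\gamma_1^2\,\big(1+r^2-2rx/\sqrt{85}\big).$$
If $\sqrt5\nmid x$, the last factor has negative valuation. If $x=\pm\sqrt5$, it is a unit, because $r$ reduces into $\mathbb F_5^\times$ and $\sqrt{17}\notin\mathbb F_5$. In both cases the determinant is not integral, so $z\notin\Lambda_v(2)$ and $I_2=0$.

Thus, as the CM types vary, these cycles meet exactly in characteristics $2,3,5$ and $19$.

## References

[AGHM] F. Andreatta, E. Goren, B. Howard, K. Madapusi Pera, *Faltings heights of abelian varieties with complex multiplication*, Ann. of Math. 187 (2018); arXiv:1508.00178.

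[D] D. Dorman, *Special values of the elliptic modular function and factorization formulae*, J. reine angew. Math. 383 (1988).

[GL] E. Goren, K. Lauter, *A Gross–Zagier formula for quaternion algebras over totally real fields*, Algebra Number Theory 7 (2013). Numbering follows arXiv:1112.2009.

[GZ] B. Gross, D. Zagier, *On singular moduli*, J. reine angew. Math. 355 (1985).

[H] B. Howard, *Complex multiplication cycles and Kudla–Rapoport divisors*, Ann. of Math. 176 (2012); arXiv:1303.0545.

[HY] B. Howard, T. Yang, *Singular moduli refined*, arXiv:1202.6410.

[La1] E. Lau, *Frames and finite group schemes over complete regular local rings*, Doc. Math. 15 (2010). Numbering follows arXiv:0908.4588.

[La2] E. Lau, *Relations between Dieudonné displays and crystalline Dieudonné theory*, Algebra Number Theory 8 (2014), 2201–2262.

[LV] K. Lauter, B. Viray, *On singular moduli for arbitrary discriminants*, Int. Math. Res. Not. (2015); arXiv:1206.6942.

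[Mo] L. Mocz, *A new Northcott property for Faltings height*, arXiv:1709.06098.
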